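\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\RH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wavefront sets in local Arthur packets]{A short proof of the dimension
bound for wavefront sets in local Arthur packets}
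\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang's conjecture bounds the wavefront sets in a local Arthur packet by the
Barbasch--Vogan dual of the orbit attached to the parameter. For quasi-split
symplectic and special orthogonal groups, Liu and Shahidi reduced the resulting
bound on dimensions to a conjecture on twisted characters of general linear
groups. They derived that conjecture from work of Atobe and Ciubotaru when the
group is split and the residue characteristic is large. We give a short proof of
their main theorem which needs neither hypothesis. The twisted conjecture
follows from the vanishing of a projector of trace zero, and the bound passes to
the classical group by a comparison of the orders of vanishing of normalized
characters.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\mathbb{Q}_p$, with $p$ arbitrary. We consider
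the quasi-split groups $\RG_n=\Sp_{2n},\SO_{2n+1},\SO_{2n}^{\alpha}$, where
$\alpha\in F^\times/F^{\times 2}$, and write $G_n=\RG_n(F)$. The standard
representation of the dual group has dimension $N=2n+1$ in the first case and
$N=2n$ in the other two. Through it, a local Arthur parameter of $G_n$ becomes a
representation
\begin{equation}\label{psi}
\psi=\bigoplus_{i=1}^r\phi_i\otimes S_{m_i}\otimes S_{b_i},
\qquad b_1\geq\cdots\geq b_r,
\end{equation}
of $W_F\times\SL_2(\mathbb{C})\times\SL_2(\mathbb{C})$. Here $\phi_i$ is
irreducible and bounded, of dimension $k_i$, and $S_k$ is the irreducible
algebraic representation of dimension $k$. Put $a_i=k_im_i$ and
\[
\lambda=\ul{p}(\psi)=[b_1^{a_1}\cdots b_r^{a_r}].
\]
The parameter is tempered when $\lambda=[1^N]$.

Arthur \cite{Art13} attaches to $\psi$ a packet $\wt\Pi_\psi$ of irreducible
representations of $G_n$, taken up to the outer automorphism if
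$\RG_n=\SO_{2n}^\alpha$. He also attaches an $L$-parameter $\phi_\psi$, and hence
a self-dual representation $\pi_\psi$ of $\GL_N(F)$. Let
$\theta(g)=J\,{}^tg^{-1}J^{-1}$, where $J$ is antidiagonal with entries
$1,-1,1,\dots$, and let $\wt\pi_\psi$ be the extension of $\pi_\psi$ to the
bitorsor $\GL_N(F)\rtimes\theta$. The identity component $\RG_n^\theta$ of the
fixed group of $\theta$ is the split group $\SO_{2n+1}$ for odd $N$, and
$\Sp_{2n}$ for even $N$.

For an irreducible representation $\pi$, let $\fn(\pi)$ be the set of rational
nilpotent orbits which occur in the expansion of its character at $1$. Let
$\fp(\pi)$ be the set of their partitions, and $\fp^m(\pi)$ the set of maximal
elements of $\fp(\pi)$ for the dominance order. For $\wt\pi_\psi$ we use the
expansion at $\theta$, whose orbits lie in the Lie algebra $\fg_n^\theta$ of
$\RG_n^\theta$.

We write $\ul{p}^t$ for the transpose of a partition $\ul{p}$. The collapse
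$\ul{p}_{\RH}$ is the largest $\RH$-partition $\leq\ul{p}$, and the expansion
$\ul{p}^{\RH}$ is the smallest special $\RH$-partition $\geq\ul{p}$. Raising the
first part by one gives $\ul{p}^+$, and lowering the last part by one gives
$\ul{p}^-$. The Barbasch--Vogan dual $\eta(\lambda)$ is the $\RG_n$-partition
determined by
\begin{equation}\label{eta}
\eta(\lambda)^t=
\begin{cases}
(\lambda^-)_{\Sp_{2n}}&\text{if }\RG_n=\Sp_{2n},\\
(\lambda^+)_{\SO_{2n+1}}&\text{if }\RG_n=\SO_{2n+1},\\
(\lambda^{+-})_{\Sp_{2n}}&\text{if }\RG_n=\SO_{2n}^\alpha.
\end{cases}
\end{equation}
In the last case one also has $\eta(\lambda)=(\lambda^t)_{\SO_{2n}}$; see
\cite{BV85} and \cite[Lemma 3.3]{Ach03}. The following local form of
\cite[Conjecture 4.2]{Jia14} is \cite[Conjecture 1.7]{LS26}.

\begin{conj}[Jiang]\label{jiang}
Let $\psi$ be as in \eqref{psi}.
\begin{enumerate}
\item If $\pi\in\wt\Pi_\psi$, every element of $\fp^m(\pi)$ is comparable with
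$\eta(\lambda)$.
\item If $\pi\in\wt\Pi_\psi$, no element of $\fp^m(\pi)$ is strictly larger than
$\eta(\lambda)$.
\item Some $\pi\in\wt\Pi_\psi$ has $\eta(\lambda)\in\fp^m(\pi)$.
\end{enumerate}
\end{conj}

Liu and Shahidi approach it through a statement on the bitorsor.

\begin{conj}[{\cite[Conjecture 1.2]{LS26}}]\label{bitorsor}
Every $\ul{p}\in\fp^m(\wt\pi_\psi)$ satisfies
$\dim_{\fg_n^\theta}(\ul{p})\leq
\dim_{\fg_n^\theta}\big((\lambda^t)_{\RG_n^\theta}\big)$.
\end{conj}

To state the result, put
$\ul{p}_1=[\lfloor b_1/2\rfloor^{a_1}\cdots\lfloor b_r/2\rfloor^{a_r}]^t$ and
$n^*=\lfloor\frac12\sum_{b_i\text{ odd}}a_i\rfloor$. Let
$\ul{q}=[\ul{p}_1\,\ul{p}_1\,\ul{r}]$, where $\ul{r}$ is the regular partition
for $\RG_{n^*}$. In the three cases $\ul{r}$ is $[2n^*]$, $[2n^*+1]$ and
$[(2n^*-1)\,1]$, the last being empty if $n^*=0$.

\begin{thm}\label{main}
Let $\psi$ be any local Arthur parameter of $G_n$.
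\begin{enumerate}
\item Every $\ul{p}\in\fp(\wt\pi_\psi)$ satisfies
$\ul{p}\leq(\lambda^t)_{\RG_n^\theta}$. Hence Conjecture \ref{bitorsor} holds.
\item If $\pi\in\wt\Pi_\psi$ and $\ul{p}\in\fp(\pi)$, then
$\dim_{\fg_n}(\ul{p})\leq\dim_{\fg_n}(\eta(\lambda))$. Hence Conjecture
\ref{jiang}(2) holds.
\item The packet $\wt\Pi_\psi$ has a generic member if and only if $\psi$ is
tempered.
\item Conjecture \ref{jiang}(3) holds in each of the following situations.
\begin{enumerate}
\item $\RG_n=\Sp_{2n}$ and $(\ul{q}^t)_{\Sp_{2n}}=(\lambda^-)_{\Sp_{2n}}$. This
equality holds if all the $b_i$ are odd, or if $a_r=b_r=1$ and the other $b_i$
are even.
\item $\RG_n=\SO_{2n+1}$ and
$(\ul{q}^t)_{\SO_{2n+1}}=(\lambda^+)_{\SO_{2n+1}}$. This equality holds if all
the $b_i$ are even, or if $a_1=1$, $b_1$ is even and the other $b_i$ are odd.
\item $\RG_n=\SO_{2n}^\alpha$ and $\ul{q}^{\SO_{2n}}=(\lambda^t)_{\SO_{2n}}$.
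This equality holds if the $b_i$ all have the same parity.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{main} contains the main theorem of Liu and Shahidi
\cite[Theorem 1.9]{LS26}. Their part (1) is the equivalence of Conjecture
\ref{bitorsor} with the inequality in (2), and here both statements are proved.
Their part (2) is Conjecture \ref{bitorsor} for split $\RG_n$ and $p>6n$
($p>6n+3$ for $\SO_{2n+1}$). Their part (3) deduces (3), which is the enhanced
Shahidi conjecture for $G_n$, and (4) from Conjecture \ref{bitorsor}. As in
\cite{LS26} and \cite{AC26}, the results of \cite{Art13} are taken as given.
\end{rmk}

The closest earlier proofs are those of \cite{LS26} and of Atobe and Ciubotaru
\cite{AC26}. For split groups and large $p$, the latter show more than (2): the
orbit $\eta(\lambda)$ occurs in every packet, and it is the only geometric orbit
of top dimension there. Their proof uses Waldspurger's transfer of nilpotent
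orbital integrals \cite{Wal01}, the wavefront sets of unipotent representations
\cite{CMBO25}, and the twisted M{\oe}glin--Waldspurger theory of Konno
\cite{Kon02} and Varma \cite{Var17}. We use none of these. We do not recover the
finer statement, and we say nothing about Conjecture \ref{jiang}(1). For
$\Sp_{2n}$ and $\SO_{2n+1}$, part (3) was proved by a different method in
\cite{HLL22}.

We keep the outline of \cite{LS26}, which goes back to \cite[Section 9]{Sha90}:
apply Arthur's identity at the element $s_\psi$, where all signs disappear, and
use the positivity of leading coefficients. The statement of Proposition
\ref{dim} and the representation $\sigma$ of Section \ref{sec:element} are also
due to Liu and Shahidi. The proof is shortened in four places.
\begin{itemize}
\item Part (1) is proved directly on $\GL_N$, with one projector. The argument
is a pared-down form of the method of \cite{Rod75,MW87,Kon02,Var17}, with no
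Whittaker models and no special treatment of $p=2$. The underlying principle,
that the singularities of a character at the identity control those at other
points, is Howe's \cite{How81}; see also \cite{Hei85}. The statement itself can
be extracted from \cite[Lemma 5.29]{Var17}, as noted in a special case in
\cite[Remark 1.4]{LS26} and in the proof of \cite[Theorem 2.1]{AC26}.
\item We take absolute values in the character identities, read as identities
of functions. So we need neither the homogeneity of the transfer nor a
construction of matching test functions.
\item The dimension identity is reduced to partitions with distinct parts, where
it holds term by term. This replaces the case analysis of
\cite[Section 4]{LS26}.
\item The lower bound in (4) comes from one Jacquet module with a generic
quotient, without derivatives of Speh representations.
\end{itemize}

The paper is arranged as follows. Section \ref{sec:char} states the results that
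we quote and turns Arthur's identities into inequalities. Section
\ref{sec:bitorsor} compares the wavefront sets of $\pi$ and $\wt\pi$. Section
\ref{sec:dim} proves the dimension identity, and Section \ref{sec:element}
treats the representation $\sigma$. Theorem \ref{main} is proved in Section
\ref{sec:proof}.

\section{Character identities for local Arthur packets}\label{sec:char}

In this section we collect the published results on which the proof rests, and
put them in the form that we need.

\subsection{Character expansions}

Fix a nontrivial additive character $\psi_F$ of $F$. Fourier transforms on
matrix Lie algebras are taken with respect to $\psi_F(\tr(XY))$. A rational
nilpotent orbit $\CO$ is stable under multiplication by $F^{\times2}$, and its
boundary consists of orbits of smaller dimension. Its invariant measure
$\mu_\CO$ is a Radon measure with support $\overline{\CO}$. By \cite{HC99}, the
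transforms $\hat\mu_\CO$ are locally integrable functions. On the regular
semisimple set they are locally constant and linearly independent, and
$\hat\mu_\CO(t^2X)=|t|^{-\dim\CO}\hat\mu_\CO(X)$.

By \cite{HC99} and \cite[Theorems 1 and 3]{Clo87}, ordinary and twisted
characters are locally integrable functions, and for regular $X$ near $0$ we have
\begin{equation}\label{lce}
\Theta_\pi(\exp X)=\sum_\CO c_\CO(\pi)\hat\mu_\CO(X),\qquad
\Theta_{\wt\pi}(\exp(X)\theta)=\sum_\CO c_\CO(\wt\pi)\hat\mu_\CO(X).
\end{equation}
In the second formula, $\wt\pi$ extends an irreducible self-dual representation
of $\GL_N(F)$, and $X$ and $\CO$ lie in $\fg_n^\theta(F)$.

\begin{thm}\label{known}
Let $\pi$ be an irreducible representation of $G_n$.
\begin{enumerate}
\item If $\CO$ is maximal in $\fn(\pi)$ for the closure order, then
$c_\CO(\pi)>0$.
\item Let $U$ be the unipotent radical of a Borel subgroup of $G_n$, and let
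$Y\in\fg_n(F)$ lie in the sum of the negative simple root spaces. If $\pi$ has a
nonzero functional on which $U$ acts by $u\mapsto\psi_F(\tr(Y\log u))$, then $Y$
lies in the closure of an orbit in $\fn(\pi)$.
\item Every partition in $\fp^m(\pi)$ is special.
\item On $\GL_N(F)$ one has $\fp^m(\pi_\psi)=\{\lambda^t\}$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are contained in \cite[I.16, I.17]{MW87}, and in \cite{Var14}
for $p=2$. For (3), see \cite{Moe96} and \cite[Section 11]{JLS16}. Part (4) is
\cite[II.2]{MW87}, because the Zelevinsky multisegment of $\pi_\psi$ consists,
for each $i$, of $m_i$ segments of $b_i$ cuspidal representations of
$\GL_{k_i}(F)$ \cite{Tad86}.

Let $\RH$ be a symplectic or special orthogonal group of rank $m$, with Lie
algebra $\fh$. For a nilpotent orbit, or for its partition, put
\[
z(\CO)=\dim\fh-\dim\CO .
\]
Then $z\geq m$, with equality only for regular orbits, and $z$ is strictly
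decreasing for the dominance order. Call $X\in\fh(F)$ \emph{very regular} if it
has $2m$ distinct nonzero eigenvalues. Such elements are dense. For an ordinary
or twisted character, put
\[
I(\Theta,x)=|D(x)|^{1/2}\,|\Theta(x)|,
\]
where $D(x)$ is the determinant of $1-\mathrm{Ad}(x)$ on the Lie algebra modulo
the centralizer of $x$. The symbol $\ll$ refers to $t\to0$ in $F^\times$, with
all other data fixed.

\begin{lem}\label{order}
Let $\Theta$ be a linear combination of irreducible characters of $\RH(F)$, and
put $\gamma(X)=\exp X$. Alternatively, let $\Theta=\Theta_{\wt\pi}$ and
$\RH=\RG_n^\theta$, and put $\gamma(X)=\exp(X)\theta$. Let $c_\CO$ be the
coefficients of $\Theta$ in \eqref{lce}. For an integer $k$, the following are
equivalent.
\begin{enumerate}
\item $z(\CO)\geq k$ whenever $c_\CO\neq0$.
\item $I(\Theta,\gamma(t^2X))\ll|t|^{k-m}$ for every very regular $X\in\fh(F)$.
\end{enumerate}
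\end{lem}

\begin{proof}
For small $t$, the factor $|D(\gamma(t^2X))|^{1/2}$ is a constant multiple of
$|t|^{\dim\fh-m}$. In the twisted case this uses the fact that
$1-\mathrm{Ad}(\gamma(t^2X))$ tends to $2$ on the $(-1)$-eigenspace of $\theta$.
Hence, for some $C_X>0$,
\[
I(\Theta,\gamma(t^2X))
=C_X\Big|\sum_\CO c_\CO\,\hat\mu_\CO(X)\,|t|^{z(\CO)-m}\Big|,
\]
and (1) implies (2). Conversely, let $k_0$ be the least value of $z(\CO)$ with
$c_\CO\neq0$. By linear independence, $\sum_{z(\CO)=k_0}c_\CO\hat\mu_\CO$ is
nonzero at some very regular $X$. For this $X$, (2) forces $k_0\geq k$.
\end{proof}

\subsection{Endoscopic identities}

Write $\psi=\psi^1\oplus\psi^2$, where $\psi^1$ collects the summands of
\eqref{psi} with $b_i$ odd and $\psi^2$ those with $b_i$ even. These are the
eigenspaces of $s_\psi=\psi(1,1,-1)$, and $\det\psi^2=1$. So $s_\psi$ defines an
endoscopic group $\RG_1'\times\RG_2'$, with $\psi^i$ a parameter of $\RG_i'$.
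Here $\RG_1'=\RG_{n_1}$ has the same type as $\RG_n$. The group $\RG_2'$ is
$\SO_{2n_2+1}$ if $\RG_n=\SO_{2n+1}$, and split $\SO_{2n_2}$ otherwise. The ranks
satisfy $n_1+n_2=n$, and one of them may be $0$. Put
\[
\Theta_\psi=\sum_{\pi\in\wt\Pi_\psi}\Theta_\pi,\qquad
S_\psi=\sum_{\pi\in\wt\Pi_\psi}\langle s_\psi,\pi\rangle\,\Theta_\pi ,
\]
where $\langle s_\psi,\pi\rangle=\pm1$ is Arthur's pairing. For even orthogonal
groups, $\Theta_\pi$ is averaged over the outer automorphism, and the identities
below are tested on functions invariant under it.

\begin{thm}[{\cite[Theorem 2.2.1, Propositions 7.4.1 and 8.3.2]{Art13}}]
\label{arthur}\leavevmode
\begin{enumerate}
\item $S_\psi$ is stable, and its twisted transfer is $\Theta_{\wt\pi_\psi}$.
\item $\Theta_\psi$ is the endoscopic transfer of $S_{\psi^1}\otimes S_{\psi^2}$.
\item $\wt\Pi_\psi$ contains the $L$-packet of $\phi_\psi$.
\item If $\psi$ is tempered, then $\wt\Pi_\psi$ has a generic member.
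\end{enumerate}
\end{thm}

Part (2) is Arthur's identity for $s=s_\psi$, in which every coefficient
$\langle s_\psi s,\pi\rangle$ equals $1$.

By the Weyl integration formula, the transfer $\Theta$ of a stable character $S$
is given at a strongly regular element $x$ by
\begin{equation}\label{weyl}
|D(x)|^{1/2}\,\Theta(x)=c\sum_y\Delta(y,x)\,|D(y)|^{1/2}S(y);
\end{equation}
compare \cite[Section 8.3]{Art13} and \cite[Section 5.3]{Li13}. The sum is over
the stable classes of norms $y$ of $x$, and $c>0$ depends only on the
centralizer of $x$ and on the measures. The transfer factor $\Delta$
\cite{LS87,KS99} is taken without its term $\Delta_{IV}$, so that $|\Delta|=1$.

Norms are described by eigenvalues, the eigenvalue $1$ being ignored
\cite{Wal10}. In Theorem \ref{arthur}(1), $y$ is a norm of $x=g\theta$ exactly
when $y$ and $g\theta(g)$ have the same eigenvalues. In Theorem \ref{arthur}(2),
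the eigenvalues of a norm $(y_1,y_2)$ are those of $x$.

\begin{lem}\label{ineq}
Let $X\in\fg_n(F)$ be very regular.
\begin{enumerate}
\item If $\RG_n$ is not a torus, there is a very regular $Z\in\fg_n^\theta(F)$
such that
\[
I(S_\psi,\exp t^2X)\ll I(\Theta_{\wt\pi_\psi},\exp(t^2Z)\theta).
\]
\item There is a finite set of pairs of very regular elements
$Y_i\in\fg_i'(F)$ such that
\[
I(\Theta_\psi,\exp t^2X)\ll\sum_{(Y_1,Y_2)}
I(S_{\psi^1},\exp t^2Y_1)\,I(S_{\psi^2},\exp t^2Y_2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Lie algebra $\fg_n^\theta$ is split of type $B_n$ or $C_n$. So the
Kostant section \cite{Kos63} provides $Z\in\fg_n^\theta(F)$ with the same nonzero
eigenvalues as $X/2$. For $g=\exp(t^2Z)$ we have $g\theta(g)=\exp(2t^2Z)$. Thus,
for small $t$, the element $g\theta$ is strongly regular, its centralizer does
not depend on $t$, and $y=\exp(t^2X)$ is a norm of it.

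For $\Sp_{2n}$ and $\SO_{2n+1}$, the class of $y$ is the only term of
\eqref{weyl}. For $\SO_{2n}^\alpha$ there is one more term, the outer conjugate
of $y$. The two terms are equal, because $S_\psi$ and the twisted transfer are
both invariant under the outer automorphism \cite[Section 2.1]{Art13}. So the two
sides of (1) are proportional.

(2) Let $(Y_1,Y_2)$ represent the finitely many stable classes in
$\fg_1'(F)\times\fg_2'(F)$ with the same nonzero eigenvalues as $X$. Taking
logarithms shows that, for small $t$, every norm of $\exp(t^2X)$ or of its outer
conjugate is stably conjugate to one of the $(\exp t^2Y_1,\exp t^2Y_2)$. Now
apply the triangle inequality to \eqref{weyl}.
\end{proof}

\section{Wavefront sets of bitorsor representations}\label{sec:bitorsor}

In this section we show that the twisted wavefront set is bounded by the
ordinary one.

\begin{prop}\label{twisted}
Let $\pi$ be an irreducible self-dual representation of $\GL_N(F)$, and let
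$\wt\pi$ be an extension of it to the bitorsor. Let
$C\subset\mathfrak{gl}_N(F)$ be closed and stable under conjugation. If $C$
contains every orbit in $\fn(\pi)$, then it contains every orbit in
$\fn(\wt\pi)$.
\end{prop}

\begin{proof}
Suppose not. Among the orbits in $\fn(\wt\pi)$ which are not contained in $C$,
choose one, $\CO$, of largest dimension, and fix $Y\in\CO$. Then $Y$ lies neither
in $C$ nor in the closure of another orbit in $\fn(\wt\pi)$.

Decompose $\mathfrak{gl}_N(F)=V^+\oplus V^-$ into the eigenspaces of $\theta$.
They are orthogonal for the trace form, and $V^+=\fg_n^\theta(F)$. Choose a
lattice $\Lambda=\Lambda^+\oplus\Lambda^-$ so small that $Y+\Lambda$ misses $C$
and all the other orbits in $\fn(\wt\pi)$. Let $L=L^+\oplus L^-$ be the dual
lattice, and give $L$ and $L^\pm$ their Haar measures of mass $1$. Put
$\chi(X)=\psi_F(-\tr(XY))$. This character is trivial on $V^-$.

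Let $t\in F^\times$ be a sufficiently small square. Then $1+tL$ is a compact
open group and $1+tX\mapsto\chi(X)$ is a character of it, since
$tXX'\in L\cap\ker\chi$ for all $X,X'\in L$. Hence
\[
e=\int_L\chi(X)\,\pi(1+tX)\,dX
\]
is a projector of finite rank.

In this integral we may replace $1+tX$ by $\Phi(tX)$, for any fixed analytic map
$\Phi(X)=1+X+(\text{terms of higher degree})$. Indeed, write
$\Phi(tX)=1+t(X+R_t(X))$. For small $t$, the map $R_t$ is a contraction of $L$
with values in $\ker\chi$. So $X\mapsto X+R_t(X)$ is an isometry of $L$ onto
itself, and it preserves both $dX$ and $\chi$.

First take $\Phi=\exp$. The Fourier transform of the measure $\chi(X)\,dX$ on $L$
is the characteristic function of $Y+\Lambda$. So \eqref{lce} gives
\[
\tr(e)=\int_L\chi(X)\,\Theta_\pi(\exp tX)\,dX
=\sum_{\CO'\in\fn(\pi)}c_{\CO'}(\pi)\,\mu_{\CO'}\big(t^{-1}(Y+\Lambda)\big)=0,
\]
because each $\CO'=t\CO'$ lies in $C$. A projector of trace zero vanishes, so
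$e=0$.

Next take $\Phi(X)=\exp(X^-/2)\exp(X^+)\exp(X^-/2)$, where $X=X^++X^-$ with
$X^\pm\in V^\pm$. Then
\[
\Phi(X)\,\theta=\exp(X^-/2)\cdot\exp(X^+)\theta\cdot\exp(X^-/2)^{-1}.
\]
Therefore $\chi(X)$ and $\Theta_{\wt\pi}(\Phi(tX)\theta)$ depend only on $X^+$,
and \eqref{lce} gives
\[
0=\tr\big(e\,\wt\pi(\theta)\big)
=\int_{L^+}\chi(X)\,\Theta_{\wt\pi}(\exp(tX)\theta)\,dX
=c_\CO(\wt\pi)\,\mu_\CO\big(t^{-1}(Y+\Lambda^+)\big).
\]
The right side is nonzero, since $t^{-1}(Y+\Lambda^+)$ is an open neighborhood in
$V^+$ of the point $t^{-1}Y\in\CO$. This contradiction proves the proposition.
\end{proof}

\section{A dimension identity for nilpotent orbits}\label{sec:dim}

In this section we compute $z(\eta(\lambda))$. Let $\lambda^i=\ul{p}(\psi^i)$, so
that $\lambda^1$ consists of the odd parts of $\lambda$ and $\lambda^2$ of the
even parts.

For $\epsilon=\pm1$ and a partition $\nu=[\nu_1\geq\nu_2\geq\cdots]$, put
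\[
Q_\epsilon(\nu)=\frac12\sum_{j\geq1}\nu_j\big(\nu_j-\epsilon(-1)^j\big).
\]
The dimension formulas of \cite[Corollary 6.1.4]{CM93} say that
$z(\ul{p})=Q_{+}(\ul{p}^t)$ in a symplectic Lie algebra, and that
$z(\ul{p})=Q_{-}(\ul{p}^t)$ in an orthogonal one.

\begin{prop}\label{dim}
For $i=1,2$, the transpose $(\lambda^i)^t$ is a $(\RG_i')^\theta$-partition. If
$z_i=z((\lambda^i)^t)$ is computed in the Lie algebra of $(\RG_i')^\theta$, then
\[
z(\eta(\lambda))=z_1+z_2 .
\]
\end{prop}

\begin{proof}
The multiplicity of $j$ in $(\lambda^i)^t$ is $\lambda^i_j-\lambda^i_{j+1}$. This
is even unless $i=1$ and $j$ is the number of parts of $\lambda^1$, in which case
$j\equiv N\pmod 2$. The first assertion follows. Put $\epsilon=(-1)^N$. The
identity to be proved is
\begin{equation}\label{Q}
z(\eta(\lambda))=Q_\epsilon(\lambda^1)+Q_+(\lambda^2).
\end{equation}

Suppose that $\lambda$ arises from $\lambda'$ by inserting two equal parts $b,b$.
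They occupy adjacent positions, so the right side of \eqref{Q} increases by
$b^2$. So does the left side. Indeed, the orbit $\lambda$ meets the Levi
subalgebra $\mathfrak{gl}_b\times\hat\fg_{n-b}$ of $\hat\fg_n$ in the orbit
$([b],\lambda')$. Duality turns inclusion from a Levi subalgebra into induction
\cite[Proposition A2]{BV85}, so $\eta(\lambda)$ is induced from
$([1^b],\eta(\lambda'))$. Induction preserves codimension
\cite[Theorem 7.1.1]{CM93}, and hence $z(\eta(\lambda))=b^2+z(\eta(\lambda'))$.

We may therefore assume that the parts $\lambda_1>\cdots>\lambda_\ell$ of
$\lambda$ are distinct. They are then all odd if $\lambda$ is orthogonal, and all
even if $\lambda$ is symplectic. In the symplectic case we append a part $0$ if
necessary, so that $\ell$ is odd. In every case the right side of \eqref{Q} is
$Q_\epsilon(\lambda)$.

Now carry out the collapse in \eqref{eta}, following \cite[Lemma 6.3.3]{CM93}.
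The parts not changed by the operations ${}^\pm$ have the wrong parity and form
consecutive pairs. The collapse replaces each pair $(\lambda_j,\lambda_{j+1})$ by
$(\lambda_j-1,\lambda_{j+1}+1)$. Thus $\nu=\eta(\lambda)^t$ is given by
\[
\nu_j=\lambda_j-\epsilon(-1)^j\qquad(1\leq j\leq\ell).
\]
Since $\RG_n$ is symplectic exactly when $\epsilon=-1$, we obtain
\[
z(\eta(\lambda))=Q_{-\epsilon}(\nu)
=\frac12\sum_{j=1}^{\ell}\big(\lambda_j-\epsilon(-1)^j\big)\lambda_j
=Q_\epsilon(\lambda).\qedhere
\]
\end{proof}

\section{A particular element of the local Arthur packet}\label{sec:element}

In this section we prove the lower bound needed for Theorem \ref{main}(4).

\begin{prop}\label{lower}
There are $\sigma\in\wt\Pi_\psi$ and $\ul{p}\in\fp^m(\sigma)$ such that
$\ul{p}\geq\ul{q}$.
\end{prop}

\begin{proof}
Let $\delta_i$ be the square-integrable representation of $\GL_{a_i}(F)$ with
parameter $\phi_i\otimes S_{m_i}$. For $x\in\frac12\mathbb{Z}_{>0}$, let $\tau_x$
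be the product of the $\delta_i|\det|^x$ over those $i$ for which $b_i-1-2x$ is
even and nonnegative. Then $\phi_\psi$ is the sum of the parameters of the
$\tau_x$, their duals, and the tempered parameter
$\phi_0=\bigoplus_{b_i\text{ odd}}\phi_i\otimes S_{m_i}$ of $G_{n^*}$. By Theorem
\ref{arthur}(4), the packet of $\phi_0$ has a generic member $\sigma_0$. Let
$\sigma$ be the Langlands quotient of
\[
\cdots\times\tau_{3/2}\times\tau_1\times\tau_{1/2}\rtimes\sigma_0 .
\]
Its $L$-parameter is $\phi_\psi$, so $\sigma\in\wt\Pi_\psi$ by Theorem
\ref{arthur}(3).

The representation $\sigma$ embeds in the one induced from the same data through
the opposite parabolic subgroup. Induce in stages, grouping $\tau_j$ with
$\tau_{j-1/2}$ for each integer $j\geq1$. This gives
$\sigma\subset\mathrm{Ind}_P^{G_n}\rho$, where $P=MU_P$ and
\[
M=\prod_j\GL_{d_j}(F)\times G_{n^*},\qquad
\rho=\bigotimes_j(\tau_{j-1/2}\times\tau_j)\otimes\sigma_0 .
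\]
Here $d_j=\sum_{b_i\geq2j}a_i$ is the $j$-th part of $\ul{p}_1$. The centers of
two linked segments differ by at least $1$, while those occurring in
$\tau_{j-1/2}\times\tau_j$ differ by at most $1/2$. So $\rho$ is irreducible and
generic \cite[Theorem 9.7]{Zel80}.

By Frobenius reciprocity, the Jacquet module of $\sigma$ along $P$ maps onto
$\rho$. Compose this map with a Whittaker functional of $\rho$, relative to a
maximal unipotent subgroup $U_M$ of $M$. The result is a nonzero functional as in
Theorem \ref{known}(2), with $U=U_MU_P$ and with $Y$ a regular nilpotent element
of the Lie algebra of $M$. The partition of $Y$ in $\fg_n$ is
$[\ul{p}_1\,\ul{p}_1\,\ul{r}]=\ul{q}$. So some element of $\fp(\sigma)$ dominates
$\ul{q}$, and we take a maximal one.
\end{proof}

\begin{lem}\label{cases}
In each of the situations (a), (b), (c) of Theorem \ref{main}(4) one has
$\ul{q}^{\RG_n}=\eta(\lambda)$. The equalities in (a), (b), (c) hold in the
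particular cases listed there.
\end{lem}

\begin{proof}
Let $\RH$ be the group for which the collapse in \eqref{eta} is taken. A
$\RG_n$-partition is special exactly when its transpose is an $\RH$-partition
\cite[Proposition 6.3.7]{CM93}. Suppose that
\begin{equation}\label{crit}
(\ul{q}^t)_{\RH}=\eta(\lambda)^t .
\end{equation}
Then $\eta(\lambda)$ is special and $\eta(\lambda)\geq\ul{q}$. Any special
$\ul{p}\geq\ul{q}$ has $\ul{p}^t\leq(\ul{q}^t)_{\RH}$, and so
$\ul{p}\geq\eta(\lambda)$. Thus \eqref{crit} implies
$\ul{q}^{\RG_n}=\eta(\lambda)$. In (a) and (b) the hypothesis is \eqref{crit},
and in (c) it is the conclusion itself.

For the particular cases, let $k$ be the number of odd parts of $\lambda$. The
partition $\ul{q}^t$ is the termwise sum of $(2\lfloor\lambda_j/2\rfloor)_j$ and
$\ul{r}^t$. For the three groups, $\ul{r}^t$ is $[1^{k-1}]$, $[1^{k+1}]$ and
$[2\,1^{k-2}]$, the last being empty if $k=0$. Hence $\ul{q}^t=\lambda^-$ in both
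cases of (a), $\ul{q}^t=\lambda^+$ in both cases of (b), and
$\ul{q}^t=\lambda^{+-}$ in (c) when the $b_i$ are odd. Each time \eqref{crit}
follows from \eqref{eta}. Finally, in (c) with all $b_i$ even, $\lambda^t=\ul{q}$
is already an $\SO_{2n}$-partition, and it is special because $\lambda$ has only
even parts. So both sides of the equality in (c) are $\ul{q}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section we assemble the four parts of the theorem.

\begin{proof}[Proof of Part (1)]
Let $C$ be the set of nilpotent matrices whose partition is $\leq\lambda^t$. It
is closed, and it contains every orbit in $\fn(\pi_\psi)$ by Theorem
\ref{known}(4). By Proposition \ref{twisted}, each $\ul{p}\in\fp(\wt\pi_\psi)$
satisfies $\ul{p}\leq\lambda^t$. As $\ul{p}$ is a $\RG_n^\theta$-partition, this
means that $\ul{p}\leq(\lambda^t)_{\RG_n^\theta}$.
\end{proof}

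\begin{proof}[Proof of Part (2)]
Part (1), applied to $\psi^i$, shows that $z\geq z_i$ on $\fn(\wt\pi_{\psi^i})$.
By Lemmas \ref{order} and \ref{ineq}(1),
\[
I(S_{\psi^i},\exp t^2Y)\ll|t|^{z_i-n_i}
\]
for every very regular $Y\in\fg_i'(F)$. This also holds when $\RG_i'$ is a torus
or trivial, since then $z_i=n_i$ and the left side is bounded. Lemma
\ref{ineq}(2) and Proposition \ref{dim} now give
\[
I(\Theta_\psi,\exp t^2X)\ll|t|^{z_1+z_2-n_1-n_2}=|t|^{z(\eta(\lambda))-n}
\]
for every very regular $X\in\fg_n(F)$. By Lemma \ref{order}, every orbit in the
expansion of $\Theta_\psi$ has dimension at most $\dim_{\fg_n}(\eta(\lambda))$.

Let $\CO$ have the largest dimension among the orbits in the sets $\fn(\pi)$,
where $\pi$ runs over the members of $\wt\Pi_\psi$ and, for $\SO_{2n}^\alpha$,
their outer conjugates. By Theorem \ref{known}(1), all the $c_\CO(\pi)$ are
nonnegative and one of them is positive. So $\CO$ occurs in the expansion of
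$\Theta_\psi$, and $\dim\CO\leq\dim_{\fg_n}(\eta(\lambda))$. A partition strictly
larger than $\eta(\lambda)$ has strictly larger dimension, so Conjecture
\ref{jiang}(2) follows.
\end{proof}

\begin{proof}[Proof of Part (3)]
A tempered packet has a generic member by Theorem \ref{arthur}(4). Conversely,
let $\pi\in\wt\Pi_\psi$ be generic. By Theorem \ref{known}(2), $\fn(\pi)$
contains a regular orbit. So Part (2) and Proposition \ref{dim} give
\[
n\geq z(\eta(\lambda))=z_1+z_2\geq n_1+n_2=n .
\]
Hence each $(\lambda^i)^t$ is the regular partition of a symplectic or odd
orthogonal group, and has at most one part. All parts of $\lambda$ are therefore
equal to $1$.
\end{proof}

\begin{proof}[Proof of Part (4)]
Take $\sigma$ and $\ul{p}\in\fp^m(\sigma)$ as in Proposition \ref{lower}. The
partition $\ul{p}$ dominates $\ul{q}$ and is special by Theorem \ref{known}(3).
So $\ul{p}\geq\ul{q}^{\RG_n}=\eta(\lambda)$ by Lemma \ref{cases}, which also
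covers the particular cases. Part (2) excludes a strict inequality, and thus
$\eta(\lambda)\in\fp^m(\sigma)$. This finishes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
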